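# A Geometry-Independent Limit on Short-Range Deviations from Newtonian Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a limit on the Yukawa forces carried by Kaluza-Klein gravitons that does not depend on the number, shape, or warping of the extra dimensions. The null energy condition is shown to require any such graviton, of strength $\alpha$ and range $\lambda$, to have heavier partners whose summed coupling grows at least linearly with energy. These partners would cool neutron stars. For a standard stellar model, the published age and luminosity of one star give $\alpha\lesssim6\times10^{8}\,(1\ \mu{\rm m}/\lambda)$ for $\lambda\ge1$ nm. This is stronger than the best laboratory limits below about 0.16 μm, by a factor of 10 at 0.1 μm and $10^3$ at 0.05 μm. It does not improve the laboratory limit at 5 μm, and it does not apply to scalar or vector forces.

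## I. INTRODUCTION

### A. Motivation

Short-range tests of gravity are compared through the potential

$$
V=-\frac{Gm_1m_2}{r}\left(1+\alpha\,e^{-r/\lambda}\right).\tag{1}
$$

Weld, Xia, Cabrera, and Kapitulnik [1] used a cantilever and a rotating drive mass to match the best attractive limits of 2008 near $\lambda=5$ μm. Later cantilever [2], torsional oscillator [3], and torsion balance [4] experiments have gone further; Ref. [5] is a current review. Every such measurement loses sensitivity exponentially once $\lambda$ is smaller than the gap between the masses.

Extra dimensions [6] are a principal target of these experiments. In flat dimensions the Kaluza-Klein (KK) gravitons have $\alpha$ of order one. In warped dimensions $\alpha$ can be exponentially large [7], so the open region at short range is of real interest.

Stars also constrain gravitons. Existing analyses either sum the emission over the modes of a chosen geometry [8–11], or treat a single particle, of spin two [12] or spin zero [13]. The first approach says nothing about other geometries, and the second ignores most of the emission. General geometric results are known for KK masses [14, 15] and self-couplings [16]. We know of none that bounds from below the coupling of the tower to matter in an arbitrary geometry.

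### B. Overview

We prove such a bound. Let the $n$th graviton have mass $m_n$ and squared coupling $a_n$ relative to the massless graviton. With $\hbar=c=k_B=1$, define

$$
\alpha(\lambda)=\frac43\sum_{0<m_n\le1/\lambda}a_n .\tag{2}
$$

The factor $4/3$ is the usual one for massive spin-two exchange. A limit on $\alpha(\lambda)$ applies in particular to any single Yukawa term of range $\lambda$.

A neutron star at temperature $T$ radiates into an effective number of modes

$$
\mathcal N(T)=\sum_{n\ge0}a_n\,S(m_n/T),\tag{3}
$$

where

$$
S(x)=\frac{15}{11\pi^4}\int_x^\infty s(u)\,du,\qquad s(u)=\frac{u(u^2+4\pi^2)}{e^u-1},\tag{4}
$$

and $S(0)=1$. Our central result is that, under the assumptions of Sec. II A,

$$
\boxed{\ \mathcal N(T)\ \ge\ \frac{3}{44}\,\alpha(\lambda)\,\lambda T-0.03\quad\text{for }\lambda T\ge5.\ }\tag{5}
$$

For $\lambda=1$ μm and $T=4$ keV, $\lambda T$ is $2\times10^4$. The tower must then radiate over a thousand times more than the mode sought in the laboratory.

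### C. Organization of the paper

The sum rule (5) is proved in Sec. II, and Sec. III turns it into a cooling limit. Sec. IV examines the astrophysical uncertainties. The limit is compared with experiment in Sec. V, and Sec. VI concludes. No new data or simulations are used.

## II. THE SUM RULE

The proof has three steps. We first show that a light mode cannot concentrate in a small region of the extra dimensions. We then build a wave packet confined to a small region around ordinary matter. Finally, we show that the packet can overlap the light mode appreciably only if it also contains many heavier modes.

### A. Geometry and assumptions

Consider Einstein gravity with $d\ge1$ extra dimensions and metric

$$
ds^2=e^{2A(y)}\left(\eta_{\mu\nu}dx^\mu dx^\nu+g_{ij}\,dy^idy^j\right).\tag{6}
$$

We set $A=0$ where ordinary matter sits and measure internal distances with $g$. Let $d\mu$ be the measure $e^{(d+2)A}\sqrt g\,d^dy$, normalized to unit total mass. The spin-two modes obey [17]

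$$
\mathcal L\psi_n\equiv-e^{-(d+2)A}\nabla^i\left(e^{(d+2)A}\nabla_i\psi_n\right)=m_n^2\psi_n ,\tag{7}
$$

with Neumann conditions at any boundary. They are orthonormal with respect to $\mu$, and $\psi_0=1$. Matter with internal profile $\varrho$, where $\int\varrho\,d\mu=1$, has couplings $a_n=(\int\varrho\,\psi_n\,d\mu)^2$.

We make three assumptions.

1. The internal space is smooth, compact, and connected. It may have a totally geodesic boundary. This allows end-of-the-world branes with pure tension of either sign, as in Ref. [7].
2. The null energy condition holds in the interior.
3. The support of $\varrho$ has diameter $\delta\le0.04/T$, and $\sum_na_n\le10^{36}$.

The third assumption is mild. For all $T\le100$ keV it allows a brane almost 80 fm thick. It also allows the attraction between two protons to become about as strong as their Coulomb repulsion at the shortest distances.

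Take a null vector with unit internal part $\hat n$. The conformal transformation law of the Ricci tensor turns the null energy condition into

$$
{\rm Ric}_g(\hat n,\hat n)-(d+2)\left[\nabla_{\hat n}\nabla_{\hat n}A-(\nabla_{\hat n}A)^2\right]\ge0.\tag{8}
$$

With $\Psi=-(d+2)A$, this reads ${\rm Ric}_g+\nabla\nabla\Psi-d\Psi\otimes d\Psi/(N-d)\ge0$ for $N=-2$. This is the curvature-dimension condition ${\rm CD}(0,-2)$. The negative effective dimension was identified by De Luca, De Ponti, Mondino, and Tomasiello [15].

### B. Light modes cannot concentrate

#### 1. One dimension

Let $h>0$ be convex on a bounded interval, with $w=h^{-3}$ integrable. For a function $\phi$ with bounded derivative and any $m>0$, write $Q[\phi]=\int(\phi'^2+m^2\phi^2)\,w\,dz$. We claim that at every point $z$,

$$
m\,w(z)\,\phi(z)^2\le Q[\phi]\qquad\text{if }\int\phi\,w\,dz=0 .\tag{9}
$$

Let $W(z)$ be the integral of $w$ from $z$ to the right endpoint. Where $h'>0$, convexity gives

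$$
W\le\int_0^\infty(h+h't)^{-3}dt=\frac1{2h'h^2},
$$

so $-w'W\le\frac32w^2$. Where $h'\le0$ we have $w'\ge0$. In both cases $2w^2+w'W\ge0$.

Set $U=m^2wW/(w+mW)$. Using $W'=-w$, one finds for any $\phi$ that

$$
w\phi'^2+m^2w\phi^2+(U\phi^2)'=w\left(\phi'+\frac{U\phi}{w}\right)^2+\frac{m^3W(2w^2+w'W)}{(w+mW)^2}\,\phi^2 .\tag{10}
$$

The right side is nonnegative, and $U\le m^2W$ vanishes at the right endpoint. The part of $Q$ to the right of $z$ is therefore at least $U(z)\phi(z)^2$. The same argument applies to the left of $z$.

The function $W/(w+mW)$ is subadditive in $W$. If $W_0$ is the integral of $w$ over the whole interval, adding the two sides gives

$$
Q[\phi]\ge\frac{m^2w(z)W_0}{w(z)+mW_0}\,\phi(z)^2 .\tag{11}
$$

Now let $\phi$ have zero mean, and apply Eq. (11) to $\phi+b$ with the constant $b=w(z)\phi(z)/(mW_0)$. The left side becomes $Q[\phi]+w^2\phi^2/W_0$, and the right side becomes $mw\phi^2+w^2\phi^2/W_0$. This proves Eq. (9).

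#### 2. Any number of dimensions

We use Klartag's needle decomposition (Ref. [18], Theorem 1.2). Consider a geodesically convex weighted manifold of dimension $d\ge2$ and finite diameter that satisfies ${\rm CD}(0,N)$ with $N<1$. Let $\phi$ be integrable with zero mean. Then $\mu$ is a mixture of measures, each supported on a point or on a minimizing geodesic, and $\phi$ has zero mean for almost every one of them. On each geodesic the density $e^{-\Theta}$ obeys $\Theta''\ge\Theta'^2/(N-1)$.

The interior of our space is geodesically convex, because a shortest path between interior points cannot touch a totally geodesic boundary. For $N=-2$, the condition on $\Theta$ says that $h=e^{\Theta/3}$ is convex. Thus Eq. (9) holds on each needle.

For $d=1$, Eq. (8) says directly that $e^{-A}$ is convex, so an interval is itself a needle. On a circle $A$ must be constant, and by continuity the circle splits into two halves on which $\phi$ has zero mean.

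Let $B$ be any set of diameter at most $D$. It meets each minimizing geodesic in a set of length at most $D$. Integrate Eq. (9) over that set, use $|\phi'|\le|\nabla\phi|$, and integrate over the needles. Single points contribute nothing, since $\phi$ vanishes there. For every smooth $\phi$ of zero mean we obtain

$$
\int_B\phi^2\,d\mu\le\frac Dm\int\left(|\nabla\phi|^2+m^2\phi^2\right)d\mu .\tag{12}
$$

Neither the dimension nor the warp factor appears in the constant.

### C. A confined wave packet

The operator $\cos(\tau\sqrt{\mathcal L-E^2})$ evolves a Klein-Gordon equation for a time $\tau$. The propagation speed is one for either sign of the mass term, so this operator enlarges supports by at most $\tau$. This use of finite propagation speed follows Cheeger, Gromov, and Taylor [19].

With $x=m/T$, we take a product of three Dolph-Chebyshev filters [20]:

$$
\chi(x)=\prod_{j=1}^3\chi_j(x),\qquad\chi_j(x)=\frac{\cos\big(\beta_j\sqrt{x^2/X_j^2-1}\big)}{\cosh\beta_j}.\tag{13}
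$$

The parameters are listed in Table I, and they satisfy $\sum_j\beta_j/X_j=2$. The packet $F=\chi(\sqrt{\mathcal L}/T)\varrho$ is therefore supported in a set of diameter at most

$$
D=4/T+\delta\le4.04/T .\tag{14}
$$

**TABLE I.** Filter parameters and the quantities needed to verify Eq. (17).

| $j$ | $X_j$ | $\beta_j$ | $S(X_j)$ | $\gamma_j$ | $C_j$ | $\gamma_j^2/4C_j$ | $H_j$ |
|---|---|---|---|---|---|---|---|
| 1 | 2 | 1.3 | 0.3127 | 0.582 | 0.3517 | 0.241 | 0.288 |
| 2 | 10 | 5.5 | $1.144\times10^{-3}$ | 0.678 | 0.07166 | 1.604 | 1.645 |
| 3 | 48 | 38.4 | $e^{-40.58}$ | 0.846 | 0.01667 | 10.74 | 11.26 |

#### 1. Bounds on the filter

Put $q_j=\beta_j\tanh\beta_j/X_j^2$. For $x\le X_j$, the product formula for $\cosh$ gives

$$
\chi_j=\prod_{k\ge1}\left[1-\frac{x^2}{X_j^2}\,\frac{\beta_j^2}{\beta_j^2+(k-\frac12)^2\pi^2}\right].
$$

The subtracted terms lie between 0 and 1 and sum to $q_jx^2/2$. Hence

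$$
1-q_jx^2\le\chi_j^2\le e^{-q_jx^2}\quad(x\le X_j),\qquad\chi_j^2\le{\rm sech}^2\beta_j\quad(x\ge X_j).\tag{15}
$$

#### 2. Bounds on the thermal weight

The spectrum $s(u)$ is log-concave. For $u\le4\pi$ this holds factor by factor in

$$
s(u)=4\pi^2e^{-u/2}\prod_{k\ge2}\left(1+\frac{u^2}{4\pi^2k^2}\right)^{-1}.
$$

For $u\ge2\pi$ it holds because $u/(e^u-1)$ and $u^2+4\pi^2$ are both log-concave there.

The tail integral $S$ is then log-concave as well. Its logarithm lies above its chords and below its tangent at zero, whose slope is $-60/(11\pi^2)=-0.553$. Therefore

$$
S(x)\ge e^{-\gamma_jx}\quad(x\le X_j),\qquad S(x)\le e^{-0.55x}\quad(x\ge0),\tag{16}
$$

for any $\gamma_j\ge-\ln S(X_j)/X_j$. The tabulated values of $S$ follow by expanding $1/(e^u-1)$ in powers of $e^{-u}$ and integrating term by term.

#### 3. Comparison

Define

$$
C_j=\sum_{i\ge j}q_i,\qquad H_j=\ln\tfrac43+2\sum_{i<j}\ln\cosh\beta_i ,
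$$

and set $X_0=0$. For $X_{j-1}\le x\le X_j$, Eq. (15) gives $\frac34\chi^2\le e^{-H_j-C_jx^2}$. Table I shows that $H_j>\gamma_j^2/4C_j$, so this is at most $e^{-\gamma_jx}\le S(x)$. Beyond $X_3$ we have $\frac34\chi^2\le e^{-H_4}$, with $H_4=86.67$. Thus for all $x\ge0$,

$$
\tfrac34\,\chi(x)^2\le S(x)+3\times10^{-38}.\tag{17}
$$

### D. Completion of the proof

Set $m=1/\lambda$, and let $\phi$ be the projection of $F$ onto the modes with $0<m_n\le m$. This function is smooth, has zero mean, and obeys $\|\nabla\phi\|\le m\|\phi\|$, where the norms use $\mu$. Apply the Cauchy-Schwarz inequality on the support of $F$, followed by Eq. (12):

$$
\|\phi\|^4=\left(\int F\phi\,d\mu\right)^2\le2Dm\,\|F\|^2\|\phi\|^2 .
$$

In terms of modes, this is

$$
\sum_{0<m_n\le m}a_n\,\chi(m_n/T)^2\le2Dm\sum_{n\ge0}a_n\,\chi(m_n/T)^2 .\tag{18}
$$

For $m\le T/5$, every $\chi^2$ on the left is at least $1-C_1/25>0.985$. By Eq. (17) and assumption 3, the sum on the right is at most $\frac43(\mathcal N+0.03)$. Since $2\times4.04\times\frac43/0.985<11$,

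$$
\sum_{0<m_n\le m}a_n\le\frac{11m}{T}\left[\mathcal N(T)+0.03\right],
$$

which is Eq. (5).

The linear growth cannot be improved. A flat circle of radius $R\gg1/T$ has $\alpha=8/3$ at $\lambda=R$, and $\mathcal N\simeq2RT\int_0^\infty S\,dx=3.35RT$. The constant in Eq. (5) is therefore within a factor of 19 of the best possible one.

## III. STELLAR EMISSION AND COOLING

### A. Emission rate

We keep only neutron-neutron bremsstrahlung, treated in the soft, nonrelativistic approximation of Hanhart *et al.* [8]. Following Ref. [10], we use a constant cross section $\sigma_0=25$ mb, so that $d\sigma/d\Omega=\sigma_0/2\pi$ for identical particles.

A collision with center-of-mass momentum $p$ and scattering angle $\theta$ radiates massless gravitons with the spectrum [21]

$$
\frac{dE}{d\omega}=\frac{32G}{5\pi}\,\frac{p^4\sin^2\theta}{m_N^2}.\tag{19}
$$

For a massive graviton with speed $v$ and direction $\hat k$, the polarization sum is $T^*_{\mu\nu}T^{\mu\nu}-\frac13|T^\mu{}_\mu|^2$. Conservation of the source expresses this through its traceless spatial part $t_{ij}$:

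$$
|t|^2-2v^2|t\hat k|^2+\tfrac23v^4|\hat k\,t\,\hat k|^2 .
$$

The angular average is $|t|^2(1-\frac23v^2+\frac4{45}v^4)$, compared with $\frac25|t|^2$ for the massless graviton. Including phase space, Eq. (19) is multiplied by $a_nf(v)$, where

$$
f(v)=\tfrac52\,v\left(1-\tfrac23v^2+\tfrac4{45}v^4\right).\tag{20}
$$

This function is concave, with $f(1)=19/18<f(0.51)$. It is therefore at least $19/18$ for $v\ge0.51$.

Let $T$ be the redshifted core temperature and $T_{\rm loc}=\zeta T$ the local one. For degenerate neutrons losing an energy $\omega=uT_{\rm loc}$, the standard angular and energy integrals are $32\pi^3/p_F^3$ and $T_{\rm loc}^3s(u)/6$ [22]. The collision rate per unit volume is then

$$
\mathcal R(u)=\frac{16\pi^2}{m_N^2}\frac{\sigma_0}{2\pi}\,\frac{(m_Np_F)^4}{(2\pi)^8}\,\frac{32\pi^3}{p_F^3}\,\frac{T_{\rm loc}^3s(u)}6=\frac{m_N^2p_F\sigma_0T_{\rm loc}^3}{6\pi^4}\,s(u).\tag{21}
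$$

The total momentum $P$ of the pair is uniformly distributed on $[0,2p_F]$, with $p^2=p_F^2-P^2/4$. The angle $\theta$ is also uniform. Thus $\langle p^4\sin^2\theta\rangle=4p_F^4/15$.

We count only gravitons that are unbound, which requires $u>m_n/T$. These have $v^2>2GM/R$, so $v>0.51$ in any star with $2GM/R>0.27$. Integrating over $\omega$, the emissivity of mode $n$ is at least

$$
0.070\,G\sigma_0\,p_F^5\,T_{\rm loc}^4\;a_nS(m_n/T),\tag{22}
$$

where $0.070=\frac{19}{18}\cdot\frac{32}{5\pi}\cdot\frac4{15}\cdot\frac{11}{90}$.

### B. Stellar model

We use a one-zone star of mass $1.4M_\odot$ and radius 12 km. It has proper volume $\mathcal V=8.2\times10^{18}$ cm³, neutron number $N_n=1.65\times10^{57}$, and $\zeta=1.3$. These give $p_F=358$ MeV. The redshifted KK luminosity is at least $\Lambda T^4(\mathcal N-1)$, and the heat capacity is $c_0T$, with

$$
\Lambda=0.070\,G\sigma_0p_F^5\zeta^2\mathcal V=3.2\times10^{14}\ {\rm MeV}^{-2},\tag{23}
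$$

$$
c_0=\tfrac13\,\xi\,m_Np_F\,\zeta\mathcal V=2.5\times10^{56}\ {\rm MeV}^{-1}.\tag{24}
$$

The factor $\xi=1.6$ includes unpaired protons and leptons at a proton fraction of 10%.

Uniform density is the conservative choice. At fixed $N_n$, $\mathcal V$, $\zeta$, and $\xi$, Jensen's inequality shows that it minimizes $\int p_F^5\,d\mathcal V$ and maximizes $\int p_F\,d\mathcal V$.

### C. The age bound

Isolated neutron stars with kinematic ages have been used to constrain axions [23], scalars [13], and flat extra dimensions [10]. Their present core temperature $T_0$ depends on an unknown envelope composition. We avoid this dependence by maximizing over $T_0$.

Let $L$ be the observed photon luminosity. We assume that it was at least $LT/T_0$ when the core was hotter; standard envelopes give a steeper law, close to $T^{2.3}$ [24]. We also take $T_0\ge1$ keV, which for the star used below holds even with a light-element envelope. Equation (5) then applies for $\lambda\ge1$ nm.

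The KK luminosity is thus at least $KT^5$, where $K=\frac3{44}\alpha\lambda\Lambda$. Here we have dropped a term $1.03\Lambda T^4$, which is a relative correction below $10^{-10}$ at the final limit. We also neglect the first few centuries, before the core is isothermal and cooler than 100 keV.

Neutrinos and any other radiation only shorten the cooling time. The age therefore satisfies

$$
t\le\int_{T_0}^\infty\frac{c_0T\,dT}{KT^5+LT/T_0}=\frac{c_0}{K^{2/5}L^{3/5}}\;y^{3/5}\int_y^\infty\frac{dz}{1+z^4},\tag{25}
$$

where $y^4=KT_0^5/L$. The function of $y$ peaks near $y=0.425$ and is everywhere below $0.413$. Solving for $K$ gives

$$
\alpha\lambda\le\frac{44}3\,\frac{L}{\Lambda T_*^5},\qquad T_*^2=\frac{Lt}{0.413\,c_0}.\tag{26}
$$

## IV. UNCERTAINTIES AND LIMITATIONS

### A. Observational and stellar uncertainties

We use RX J1605.3+3249, for which Refs. [10, 13] tabulate

$$
t=(4.4\pm0.7)\times10^5\ {\rm yr},\qquad L=(4.0\pm1.0)\times10^{32}\ {\rm erg/s}.
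$$

Equation (26) depends on these only through $tL^{3/5}$. Treating the errors as independent and Gaussian, we minimize this product on the one-sided 95% contour $\Delta\chi^2=2.71$. The minimum lies at $t=3.6\times10^5$ yr and $L=2.8\times10^{32}$ erg/s, and we adopt these values.

The limit scales as

$$
\xi^{5/2}\,\mathcal V^{7/3}\,N_n^{-5/6}\,\zeta^{1/2}\,\sigma_0^{-1}\,t^{-5/2}\,L^{-3/2}.
$$

Table II shows the effect of varying the inputs. We regard the numerical limit as uncertain by a factor of about three, and we assign it no overall confidence level.

**TABLE II.** Change in the limit on $\alpha\lambda$ when one input is varied.

| Variation | Factor |
|---|---|
| Radius 13 km | 1.8 |
| Radius 11 km | 0.54 |
| 15% fewer neutrons | 1.15 |
| Cross section halved | 2 |
| Superconducting protons ($\xi=1.1$) | 0.39 |
| Central values of $t$ and $L$ | 0.36 |

### B. Physical assumptions

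Like Refs. [10, 13], we assume unpaired core neutrons, no internal heating, and no reabsorption of the emitted particles. Neutron pairing would suppress bremsstrahlung, lower the heat capacity, and open a pair-breaking channel. That case needs a separate calculation.

We assume nothing about how the gravitons decay. Limits based on their decay photons are much stronger [9], but they can be evaded by decays within the tower [10].

The sum rule itself does not cover brane-localized Einstein terms. Nor does it cover interior sources that violate the null energy condition, such as orientifold planes of higher codimension.

### C. Normalization of the emissivity

The coefficient in Eq. (22) is $\pi^3$ times that obtained by continuing Eq. (10) of Ref. [10], as printed on arXiv, to zero extra dimensions. The rational factors agree.

We have checked Eq. (21) against the dilute Fermi gas with scattering length $a$, for which $\sigma_0=2\pi a^2$. A quasiparticle of energy $\epsilon$ and occupation $n_F$ scatters at the textbook rate

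$$
\frac2\pi\,m_Na^2\left(\pi^2T_{\rm loc}^2+\epsilon^2\right)(1-n_F).
$$

Multiply by $n_F$ and by half the density of states $m_Np_F/\pi^2$, and integrate over $\epsilon$. The result is $4m_N^2p_Fa^2T_{\rm loc}^3/3\pi$, which equals $\mathcal R(0)$.

One may instead calibrate Eq. (5) to the published limit of Ref. [10], $R<1.5$ km for one flat dimension. This gives $\alpha\lambda\lesssim10^2$ km, which still improves on the laboratory below about 60 nm.

## V. RESULTS AND ANALYSIS

### A. Limits at short range

The adopted inputs are $t=1.73\times10^{34}\ {\rm MeV}^{-1}$ and $L=1.15\times10^{17}\ {\rm MeV}^2$. They give $T_*=4.4$ keV and $L/(\Lambda T_*^5)=43$ m. Equation (26) becomes $\alpha\lambda\lesssim0.63$ km, or

$$
\boxed{\ \alpha\lesssim6\times10^{8}\left(\frac{1\ \mu{\rm m}}{\lambda}\right),\qquad\lambda\ge1\ {\rm nm}.\ }\tag{27}
$$

Table III compares this with the experiment of Chen *et al.* [3], which covers 30 nm to 8 μm. Their limit is published as a curve. The tabulated values are our estimates from their force formula at a 200 nm gap. We used a force of 0.2 fN, which corresponds to their quoted noise over 3000 s.

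**TABLE III.** Upper limits on $\alpha$ for a KK graviton.

| $\lambda$ (μm) | Laboratory (estimated) | Eq. (27) | Improvement |
|---|---|---|---|
| 0.03 | $9\times10^{15}$ | $2\times10^{10}$ | $4\times10^5$ |
| 0.05 | $2\times10^{13}$ | $1.3\times10^{10}$ | $10^3$ |
| 0.10 | $6\times10^{10}$ | $6\times10^{9}$ | 10 |
| 0.15 | $6\times10^{9}$ | $4\times10^{9}$ | 1.4 |
| 1 | $7\times10^{6}$ | $6\times10^{8}$ | none |
| 5 | $2\times10^{5}$ | $1.3\times10^{8}$ | none |

The two limits cross near 0.16 μm. A factor of three in either one moves the crossing only within 0.12–0.23 μm. The limit of Ref. [1] is weaker than that of Ref. [3] at 5 μm, and it grows as $\lambda^{-2}e^{29\,\mu{\rm m}/\lambda}$. Equation (27) is therefore stronger than it at least for $\lambda\le2$ μm.

The improvement over stellar limits on single particles comes from the sum rule. Applied to the light mode alone, the same star would give only $\alpha\lesssim L/(\Lambda T_*^4)\sim10^{12}$. The sum rule gains a factor of about $\lambda T_*/11$, which is 200 at 0.1 μm, and this gain does not depend on the normalization of the emissivity. For $\lambda\gtrsim16$ nm, Eq. (27) also lies below the limit $\alpha\lesssim4\times10^{10}$ reported for scalars in Ref. [13].

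### B. Limits at long range

The sum rule also lets a short-range experiment constrain every longer range, with no astrophysical input. Let

$$
\Delta(r)=\frac43\sum_{n\ge1}a_ne^{-m_nr}
$$

be the fractional spin-two correction to the Newtonian potential. Choose $T=0.55/r$. Equation (16) gives $\mathcal N\le1+\frac34\Delta(r)$, and Eq. (5) becomes

$$
\alpha(\lambda)\le27\left[1.03+\tfrac34\Delta(r)\right]\frac r\lambda,\qquad\lambda\ge10r .\tag{28}
$$

Torsion balances agree with Newton's law down to 52 μm [4]. Barring a cancellation by repulsive forces, we take from this only the weak statement $\Delta(0.1\ {\rm mm})\le1$. It follows that $\alpha\le5\ {\rm mm}/\lambda$. At $\lambda=1$ km this is $5\times10^{-6}$, whereas direct geophysical limits are of order $10^{-3}$ [25].

## VI. CONCLUSIONS & FUTURE PROSPECTS

We have proved that, under the null energy condition, a strongly coupled light KK graviton must be accompanied by a tower whose coupling to matter grows at least linearly with energy. The constant in this sum rule is the same for every number of dimensions, every warp factor, and every position of the matter brane.

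Combined with a standard model of neutron star cooling, the sum rule gives $\alpha\lambda\lesssim0.6$ km. To our knowledge this is the strongest geometry-independent limit on KK gravitons between 1 nm and about 0.16 μm. At 5 μm, where the apparatus of Ref. [1] is most competitive, it falls well short of the best laboratory result.

Up to a factor of 19 may be available in the constant of Eq. (5). A joint analysis of several stars with realistic density profiles could add a further factor of a few. Together these would move the crossing with the laboratory limits toward 1 μm.
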